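\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }

\begin{document}
\title{\bf A short existence proof for separable solutions\\ of $p$-Laplace Lane-Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract} Porretta and V\'eron proved that $-\Delta_pu=u^q$ has a positive separable solution in a cone, vanishing on the lateral boundary, when $q$ is subcritical in the dimension of the opening $S$ and $p/(q+1-p)$ is smaller than the spectral exponent of $S$. Their proof relies on the Liouville theorems of Serrin-Zou and Zou and on two nonlinear eigenvalue problems. We give a short proof, valid for all $p>1$, which needs only maximum principles, Harnack's inequality, standard regularity and the Leray-Schauder degree. Their results on absorption and on the critical exponent follow in a few more lines.}

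\section{Introduction}

Solutions of Lane-Emden equations with an isolated boundary singularity are modelled on homogeneous solutions in a cone; see Gmira-V\'eron \cite{GV} and Bidaut-V\'eron-Ponce-V\'eron \cite{BPV}. For the Laplacian these models can be found by variational methods on the sphere. This is in general no longer so for
\begin{equation}\label{LE}
-\Delta_pu:=-\dv(|\nabla u|^{p-2}\nabla u)=\epsilon u^q,\qquad q>p-1>0,\quad\epsilon=\pm1 .
\end{equation}
Let $S$ be a smooth domain of $S^{N-1}$, and $d=N-1$. For $\beta>0$ and a function $\omega$ on $S$ write
\[
\Omega=(\beta^2\omega^2+|\nabla\omega|^2)^{1/2},\qquad \lambda=\beta(p-1)+p-d-1,
\]
\[
\cL_\beta\,\omega=-\dv(\Omega^{p-2}\nabla\omega)-\beta\lambda\,\Omega^{p-2}\omega .
\]
A positive function $u=|x|^{-\beta}\omega(x/|x|)$ solves \eqref{LE} in the cone over $S$, with zero lateral values, exactly when $\beta=\beta_q:=p/(q+1-p)$ and
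\begin{equation}\label{E}
\cL_\beta\,\omega=\epsilon\,\omega^q\quad\text{in }S,\qquad\omega=0\quad\text{on }\partial S .
\end{equation}
Two exponents govern this problem. One is $q_c=\frac{dp}{d-p}-1$, with $q_c=\infty$ if $p\ge d$. The other is the spectral exponent $\beta_S>0$ of \cite{Ve,PV1}, which goes back to Tolksdorf \cite{To1}. It is defined by the existence of $\omega_S\in C^2(S)\cap C^1(\overline S)$ with
\begin{equation}\label{spec}
\cL_{\beta_S}\,\omega_S=0\ \text{ and }\ \omega_S>0\quad\text{in }S,\qquad\omega_S=0\quad\text{on }\partial S .
\end{equation}
The reaction problem was solved for $N=2$ by Bidaut-V\'eron, Jazar and V\'eron \cite{BJV}, and existence for the absorption problem is due to V\'eron \cite{Ve}. Porretta and V\'eron \cite{PV2} then proved the following statements, where $\beta=\beta_q$. The first is their main result.\medskip

\noindent{\bf I} {\it If $\epsilon=1$, $q<q_c$ and $\beta_q<\beta_S$, problem \eqref{E} has a positive solution.}\medskip

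\noindent{\bf II} {\it If $\epsilon=-1$ and $\beta_q>\beta_S$, it has exactly one positive solution.}\medskip

\noindent{\bf III} {\it If $\epsilon=1$, $p<d$, $q=q_c$ and $S$ is a starshaped subdomain of a hemisphere, it has no positive solution.}\medskip

We reprove all three. As in \cite{PV2}, {\bf I} and {\bf II} are obtained on any Riemannian manifold and with $\beta$ independent of $q$. The range $p\ge d$ in {\bf I}, which is announced in \cite{PV2} but left out of Theorem 3.2 there, needs no separate treatment.

The only earlier proof of {\bf I} known to us is that of \cite{PV2}. We keep its outline, a degree argument in the manner of \cite{FLN} with a blow-up in the manner of \cite{GS}, and replace its four substantial ingredients.
\begin{itemize}
\item The Liouville theorem of Serrin and Zou \cite{SZ} is replaced by a computation at a single maximum point (Proposition \ref{entire}).
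\item Zou's half-space theorem \cite{Zo} is replaced by a barrier and a Rellich inequality (Proposition \ref{half}). This suffices because our blow-up limit decays.
\item The eigenvalue curve $\beta\mapsto\Lambda_\beta$ of \cite{PV1} is replaced by a comparison with a power of $\omega_S$ (Lemma \ref{small}). We use nothing about $\beta_S$ beyond its definition \eqref{spec}.
\item The isolation of a first eigenvalue, proved in the appendix of \cite{PV2}, is replaced by one test function.
\end{itemize}
In {\bf II}, the deformation of the exponent $p$ also disappears.

The Serrin-Zou theorem has several recent proofs, which give more than we need. They use integral estimates and iteration \cite{HSW,SWZ,HSWZ} or continuous symmetrization (see \cite{WX} and its references). Our argument is closest to the maximum principle proof of Lu \cite{Lu} for $p=2$, from which we take the shift $u+\delta$; a Bernstein method for the $p$-Laplacian with gradient terms is in \cite{WYZ}. The auxiliary function $P$ and its differential identity come from \cite{SZ} and from work on the critical equation \cite{CFR,Ou}. Maximizing such a function over translates is the device of \cite{Mo,CGS}, and is applied to the critical equation in \cite{Zh}. An auxiliary dimension and fluxes through small spheres also occur in \cite{HSWZ}. What we add is a combination of these ideas that needs no cut-off, no iteration and no second derivatives near the critical set.

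Proposition \ref{half} adapts the argument of Esteban and Lions \cite{EL} (see \cite{FMW} for $p\ne2$) to solutions whose energy need not be finite. Deducing decay from a Liouville theorem is an idea of \cite{PQS}. Powers of $\omega_S$ are used for nonexistence in \cite{BJV}, the logarithmic change of unknown is from \cite{PV1}, and our test function is Picone's \cite{AH}.

\section{Nonexistence with a reaction term}

Throughout the paper $q>p-1>0$, $p'=p/(p-1)$ and
\[
\gamma=\frac{p}{q+1-p},\qquad n=p(\gamma+1)=\gamma(q+1).
\]
Then $q<q_c$ if and only if $n>d$. This section concerns nonnegative $C^1$ weak solutions of
\begin{equation}\label{flat}
-\Delta_pu=u^q .
\end{equation}
We use freely the classical theory of uniformly elliptic equations \cite{GT} and the weak comparison principle for $\Delta_p$. We also need two standard estimates.

\begin{theorem}[\cite{Di,To2,Li}]\label{reg}
Let $B$ be the unit ball or half-ball of a Euclidean space, endowed with a $C^1$ Riemannian metric. Let $u\in W^{1,p}(B)$ satisfy $-\Delta_pu=f$ with $|u|\le K$ and $|f|\le K(1+|\nabla u|^{p-1})$. For the half-ball, assume $u=0$ on the flat boundary. Then $\|u\|_{C^{1,\alpha}(\frac12\overline B)}\le C$, where $\alpha>0$ and $C$ depend only on $p$, $K$, the dimension and $C^1$ bounds for the metric and its inverse.
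\end{theorem}

\begin{theorem}[\cite{Se,Tr}]
If $u\ge0$ solves $-\Delta_pu=Vu^{p-1}$ in $B_1\subset\R^d$ and $|V|\le K$, then $\sup_{B_{1/2}}u\le C(d,p,K)\inf_{B_{1/2}}u$.
\end{theorem}

Suppose that $u$ solves \eqref{flat} in $B_r(x)$ with $0\le u\le Kr^{-\gamma}$. Applying both theorems to $u(x+r\,\cdot)/u(x)$ gives
\begin{equation}\label{har}
u(x)\le C\inf_{B_{r/2}(x)}u,\qquad |\nabla u(x)|\le C\,\frac{u(x)}r,\qquad C=C(d,p,q,K).
\end{equation}
Both inequalities are trivial if $u(x)=0$.

\begin{proposition}\label{entire}
If $n>d$, equation \eqref{flat} has no solution in $\R^d$ with $0\le u\le u(0)=1$.
\end{proposition}

\begin{proof}
Suppose there is one. Let $\mathcal F$ be the set of all solutions in $\R^d$ with $0\le u\le1$. It is translation invariant, and compact in $C^1_{\rm loc}$ by Theorem \ref{reg}. For $u\in\mathcal F$ and $0<\delta<1$ put
\[
U=u+\delta,\qquad v=\gamma U^{-1/\gamma},\qquad Z=|\nabla v|^{p-2}\nabla v,\qquad P=\frac1v\Big(\gamma+\frac n{p'}|\nabla v|^p\Big).
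\]
We have $|\nabla v|^p=U^{-q-1}|\nabla u|^p$, $Z=-U^{1/\gamma-q}|\nabla u|^{p-2}\nabla u$ and $\gamma q-1=n/p'$. Hence \eqref{flat} becomes
\begin{equation}\label{divZ}
\dv Z=P-E,\qquad E=U^{1/\gamma}\big(1-(u/U)^q\big)\ge0 .
\end{equation}
The error $E$ is small. Indeed $|\nabla u|\le Cu$ by \eqref{har}, so both $1-(u/U)^q$ and, where $u>0$, its gradient are bounded by $C\delta/U$. Thus $E$ and $|\nabla E|$ are at most $C\delta U^{1/\gamma-1}$. Moreover $|Z|\le C(vP)^{1/p'}$ and $\delta\le U\le2$. Therefore, as $\delta\to0$,
\begin{equation}\label{err}
E=o(1),\qquad |Z|\,|\nabla E|\le C\delta\,U^{\frac1{p\gamma}-1}P^{1/p'}=o(1)\,P^{1/p'},
\end{equation}
uniformly in $x$ and in $u\in\mathcal F$.

For each $\delta$ choose $u\in\mathcal F$ maximizing $P(0)$, and call the maximum $m$. Our assumption gives $m\ge1$, and translation invariance gives $P\le m$ in $\R^d$.

\step{Case 1: $\nabla v(0)\ne0$.}
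Then $u$ is positive and smooth near $0$. The Jacobian matrix of $Z$ is $W=A\,D^2v$, where
\[
A=|\nabla v|^{p-2}I+(p-2)|\nabla v|^{p-4}\,\nabla v\otimes\nabla v
\]
is positive definite and $A\nabla v=(p-1)Z$. The eigenvalues of $W$ are real, so $\tr W^2\ge(\tr W)^2/d=(P-E)^2/d$. Differentiating $vP$ gives $v\nabla P+P\nabla v=n(p-1)D^2v\,Z$. Multiplying by $A$,
\[
\frac v{p-1}\,A\nabla P=n\,WZ-PZ .
\]
Take the divergence at $0$, where $\nabla P=0$ and $D^2P\le0$. Since $\dv(WZ)=\tr W^2+Z\cdot\nabla\dv Z$, we obtain
\[
0\ge\frac nd(m-E)^2-n\,Z\cdot\nabla E-m(m-E)=m^2\Big(\frac nd-1+o(1)\Big)
\]
by \eqref{err}. This is false for small $\delta$.

\step{Case 2: $\nabla v(0)=0$.}
Then $\gamma=m\,v(0)$, and $P\le m$ reads
\[
|\nabla w|^p\le kw,\qquad\text{where } w=v-v(0),\quad k=p'm/n .
\]
So $w\ge0$, and $w^{1/p'}$ is Lipschitz with constant $k^{1/p}/p'$. Hence
\[
|Z(x)|\le(kw(x))^{1/p'}\le\frac k{p'}|x|=\frac mn|x| .
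\]
By the divergence theorem, the mean of $\dv Z$ over $B_r(0)$ is at most $dm/n$. Letting $r\to0$ in \eqref{divZ} gives $m-E(0)\le dm/n$. This too is false for small $\delta$.
\end{proof}

The next two results use Rellich's vector field for a unit vector $e$,
\[
Y_e=(\partial_eu)\,|\nabla u|^{p-2}\nabla u-\Big(\frac{|\nabla u|^p}p-\frac{u^{q+1}}{q+1}\Big)e .
\]

\begin{proposition}\label{half}
Let $n>d$ and $H=\{(x',x_d)\in\R^d:x_d>0\}$. If $u\in C^1(\overline H)$ solves \eqref{flat} in $H$, vanishes on $\partial H$ and satisfies $0\le u\le Kx_d^{-\gamma}$, then $u\equiv0$.
\end{proposition}

\begin{proof}
Let $e=e_d$ and $h(x')=\partial_eu(x',0)\ge0$. Fix $x=(x',y)\in H$. By \eqref{har}, $|\nabla u(x)|\le Cu(x)/y$ and $u\ge c\,u(x)$ in $B_{y/4}(x)$. In $B_y(x)\setminus B_{y/4}(x)$, the function $u$ therefore lies above the radial $p$-harmonic function equal to $c\,u(x)$ on the inner sphere and to $0$ on the outer one. Comparing derivatives at $(x',0)$ gives
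\begin{equation}\label{bar}
u(x)\le Cy\,h(x').
\end{equation}
Since $u^{q+1-p}\le Cy^{-p}$, it follows that $|Y_e|\le C(u/y)^p\le C\min\{h^p,y^{-n}\}$. Thus
\begin{equation}\label{vert}
\int_0^\infty|Y_e(x',y)|\,dy\le C\,h(x')^{p(n-1)/n}.
\end{equation}

We claim that for $0\le\phi\in C^1_c(\overline H)$,
\begin{equation}\label{rel}
\frac1{p'}\int_{\partial H}h^p\phi\le-\int_HY_e\cdot\nabla\phi .
\end{equation}
Let $u_\tau=u(\cdot+\tau e)$ with $\tau>0$. By convexity,
\[
\tfrac1p\big(|\nabla u_\tau|^p-|\nabla u|^p\big)\le|\nabla u_\tau|^{p-2}\nabla u_\tau\cdot\nabla(u_\tau-u).
\]
Multiply by $\phi/\tau$ and integrate over $H$. On the left, move the translation onto $\phi$. On the right, integrate by parts using the equation of $u_\tau$. As $\tau\to0$ we get
\[
-\frac1p\int_{\partial H}h^p\phi-\frac1p\int_H|\nabla u|^p\partial_e\phi
\le-\int_{\partial H}h^p\phi+\int_H\partial_eu\,\big(u^q\phi-|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\big).
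\]
Integrating the term $\phi\,u^q\partial_eu$ by parts gives \eqref{rel}.

By \eqref{vert}, after cutting off at large heights, we may take $\phi=\zeta(x')^n$ with $0\le\zeta\in C_c^1(\R^{d-1})$. Then
\[
\int h^p\zeta^n\le C\int(h^p\zeta^n)^{\frac{n-1}n}|\nabla\zeta|,\qquad\text{so}\qquad\int h^p\zeta^n\le C\int|\nabla\zeta|^n
\]
by H\"older's inequality. A standard cut-off gives $\int_{|x'|<R}h^p\le CR^{d-1-n}$, which tends to $0$ as $R\to\infty$. (If $d=1$, take $\zeta=1$.) So $h\equiv0$, and $u\equiv0$ by \eqref{bar}.
\end{proof}

The same field gives {\bf III}, which is not used later. Following \cite{PV2}, a $C^2$ domain $S\subset S^{N-1}$ is called starshaped if, for some unit vector $e$, the function $\phi(\sigma)=e\cdot\sigma$ is positive in $S$ and its outward derivative $\phi_\nu$ is nonpositive on $\partial S$.

\begin{theorem}
Let $\epsilon=1$, $p<d$, $q=q_c$ and $\beta=\beta_q$. If $S$ is starshaped, \eqref{E} has no positive solution.
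\end{theorem}

\begin{proof}
A positive solution $\omega$ belongs to $C^1(\overline S)$ and has $\omega_\nu<0$, by Lemma \ref{basic} below, which only needs a $C^2$ boundary. For $u=|x|^{-\beta}\omega(x/|x|)$ we have $\dv Y_e=(\Delta_pu+u^q)\,\partial_eu=0$ in the cone. The field $Y_e$ is homogeneous of degree $-n=1-N$, so it has equal fluxes through the sections $|x|=1$ and $|x|=2$. The lateral flux between them must vanish. On the lateral boundary $Y_e\cdot\nu=|\nabla u|^p\phi_\nu/p'\le0$, so $\phi_\nu\equiv0$. This contradicts $\int_{\partial S}\phi_\nu=-d\int_S\phi<0$.
\end{proof}

\section{Existence with a reaction term}

From now on $S$ is a smooth relatively compact domain, with nonempty boundary, of a $d$-dimensional Riemannian manifold $(M,g)$, and $\beta_S$ is defined by \eqref{spec}. Statement {\bf I} is a particular case of the following.

\begin{theorem}\label{main}
Let $\epsilon=1$, $p>1$, $p-1<q<q_c$ and $0<\beta<\beta_S$. Then \eqref{E} has a positive solution $\omega\in C^1(\overline S)\cap C^2(S)$.
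\end{theorem}

Let $\rho$ be the distance to $\partial S$, let $X=\{\omega\in C^1(\overline S):\omega=0\text{ on }\partial S\}$, and set
\[
\cA\omega=-\dv(\Omega^{p-2}\nabla\omega)+\beta^2\Omega^{p-2}\omega=\cL_\beta\,\omega+\kappa\,\Omega^{p-2}\omega,\qquad\kappa=\beta(\lambda+\beta).
\]
Where $\omega$ is positive and $C^2$,
\begin{equation}\label{nd}
-\Omega^{2-p}\cL_\beta\,\omega=\Delta\omega+(p-2)\frac{D^2\omega(\nabla\omega,\nabla\omega)+\beta^2\omega|\nabla\omega|^2}{\Omega^2}+\beta\lambda\omega .
\end{equation}
The right-hand side is uniformly elliptic, with eigenvalues between $1$ and $p-1$. The following routine facts are proved in the Appendix.

\begin{lemma}\label{basic}
{\rm(i)} Theorem \ref{reg} holds with $\dv(\Omega^{p-2}\nabla\,\cdot)$ in place of $\Delta_p$, uniformly for $0<\beta\le\beta_0$.

{\rm(ii)} The map $\cA^{-1}:C(\overline S)\to X$ is well defined, continuous and compact.

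{\rm(iii)} Let $0\le\omega\in X\setminus\{0\}$. Suppose that in $\{\omega>0\}$ it is $C^2$ and satisfies $\cL_\beta\,\omega\ge-K\Omega^{p-1}$. Then $c\rho\le\omega\le C\rho$ for some $c,C>0$.

{\rm(iv)} Every positive solution of \eqref{E} in $C(\overline S)\cap C^2(S)$ belongs to $X$.
\end{lemma}

The exponent $\beta_S$ enters only through the next lemma.

\begin{lemma}\label{small}
Let $\omega\in C^2(S)$ satisfy $c\rho\le\omega\le C\rho$ with $c>0$. Assume either that $\beta<\beta_S$ and $\cL_\beta\,\omega\le\omega^q$, or that $\beta>\beta_S$ and $\cL_\beta\,\omega\ge-\omega^q$. Then
\[
\max_S\omega^{q+1-p}\ge\mu:=(p-1)\beta^{p-1}|\beta-\beta_S| .
\]
\end{lemma}

\begin{proof}
Put $z=\beta_S^{-1}\log\omega_S$, $\Theta=(1+|\nabla z|^2)^{1/2}$ and $\psi=e^{\beta z}=\omega_S^{\beta/\beta_S}$. A direct computation gives
\[
-(\beta\psi)^{1-p}\cL_\beta\,\psi=\dv(\Theta^{p-2}\nabla z)+(p-d-1)\Theta^{p-2}+(p-1)\beta\,\Theta^p .
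\]
The right-hand side vanishes for $\beta=\beta_S$, so
\[
\cL_\beta\,\psi=(p-1)(\beta_S-\beta)(\beta\psi)^{p-1}\Theta^p .
\]
By Lemma \ref{basic}(iii), $\psi$ is comparable to $\rho^{\beta/\beta_S}$. If $\beta<\beta_S$, then $\omega/\psi$ tends to $0$ at $\partial S$ and has an interior maximum $k$. At that point $k\psi$ touches $\omega$ from above, and \eqref{nd} gives
\[
\omega^q\ge\cL_\beta\,\omega\ge\cL_\beta(k\psi)\ge\mu\,\omega^{p-1}.
\]
If $\beta>\beta_S$, then $\omega/\psi$ has an interior minimum $k$, where $-\omega^q\le\cL_\beta\,\omega\le\cL_\beta(k\psi)\le-\mu\,\omega^{p-1}$.
\end{proof}

For either sign of $\epsilon$, and for $s\in[0,1]$ and $t\ge0$, define
\[
F_{s,t}(\omega)=\cA^{-1}\big(s\,(\kappa\,\Omega^{p-2}\omega_++\epsilon\,\omega_+^q)+t\big).
\]
By Lemma \ref{basic}(ii) this is a compact homotopy on $X$, and $F_{0,0}=0$. A fixed point is nonnegative, as testing with $\omega_-$ shows. It is smooth where it is positive, since $\Omega>0$ there. As $\beta\omega\le\Omega$, Lemma \ref{basic}(iii) shows that every nonzero fixed point is comparable to $\rho$. It solves
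\begin{equation}\label{hom}
\cL_\beta\,\omega=(s-1)\kappa\,\Omega^{p-2}\omega+s\epsilon\,\omega^q+t .
\end{equation}
At a maximum point $\cA\omega\ge\beta^p\omega^{p-1}$. So a nonzero fixed point of $F_{s,0}$ satisfies
\begin{equation}\label{max}
\beta^p\le s\big(\kappa\beta^{p-2}+\epsilon\max_S\omega^{q+1-p}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We compute the degree of $I-F_{1,0}$ on small and on large balls of $X$.

\step{Step 1: there are no small solutions.}
Let $\omega\ne0$ be a fixed point of $F_{s,0}$. If $\kappa\ge0$, then $\cL_\beta\,\omega\le\omega^q$ by \eqref{hom}, and Lemma \ref{small} gives $\max\omega^{q+1-p}\ge\mu$. If $\kappa<0$, then \eqref{max} gives $\max\omega^{q+1-p}\ge\beta^p$. Hence, for small $r$,
\begin{equation}\label{degr}
\deg(I-F_{1,0},B_r,0)=\deg(I,B_r,0)=1 .
\end{equation}

\step{Step 2: the parameter $t$ is bounded.}
Let $\omega\ne0$ be a fixed point of $F_{1,t}$, so that
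\begin{equation}\label{forced}
\cL_\beta\,\omega=\omega^q+t .
\end{equation}
Fix $0\le\zeta\in C_c^1(S)$ with $\int_S\zeta^p=1$, and test \eqref{forced} with $\zeta^p\omega^{1-p}$. Put $\xi=\zeta\Omega/\omega$. Since $\omega^q+t\ge\omega^{p-1}t^{(q+1-p)/q}$ and $\Omega/\omega\ge\beta$, we get
\[
t^{\frac{q+1-p}q}\le\int_S\big(C\xi^{p-1}-(p-1)\xi^p\big)\le C',
\]
with constants independent of $\omega$ and $t$. Also, $0$ is not a fixed point when $t>0$. So there is $T$ such that $F_{1,t}$ has no fixed point for $t\ge T$.

\step{Step 3: the positive solutions of \eqref{forced} are bounded.}
Consider solutions $\omega_k$ with parameters $t_k\le T$, and points $\sigma_k$ such that $m_k=\omega_k(\sigma_k)\to\infty$. Put $r_k=m_k^{-1/\gamma}$, $D_k=\rho(\sigma_k)/r_k$ and $u_k=\omega_k/m_k$. In the metric $r_k^{-2}g$, with $\Omega_k^2=(r_k\beta u_k)^2+|\nabla u_k|^2$,
\[
-\dv(\Omega_k^{p-2}\nabla u_k)=u_k^q+t_km_k^{-q}+r_k^2\beta\lambda\,\Omega_k^{p-2}u_k .
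\]
The last term is at most $|\lambda|r_k\Omega_k^{p-1}$ in absolute value. In normal coordinates, or in boundary normal coordinates, the rescaled metrics converge smoothly on compact sets to the Euclidean one. If the $u_k$ are locally uniformly bounded, Lemma \ref{basic}(i) therefore yields a subsequence converging in $C^1_{\rm loc}$, up to the boundary if there is one, to a solution of \eqref{flat}. We use this twice.

Suppose first that $\max(\rho^\gamma\omega_k)\to\infty$, and let $\sigma_k$ attain this maximum. Then $m_k\to\infty$ and $D_k\to\infty$. In normal coordinates at $\sigma_k$ we have $u_k(0)=1$ and $u_k(x)\le(1-|x|/D_k)^{-\gamma}$. The limit contradicts Proposition \ref{entire}. Hence all positive solutions of \eqref{forced} satisfy
\[
\omega\le K\rho^{-\gamma}
\]
with one constant $K$.

Suppose next that $\max\omega_k\to\infty$, and let $\sigma_k$ attain this maximum. Now $D_k\le K^{1/\gamma}$. Use boundary normal coordinates centred at the point of $\partial S$ nearest to $\sigma_k$, so that $x_d=\rho/r_k$. Then $u_k\le\min\{1,Kx_d^{-\gamma}\}$ and $u_k(0,D_k)=1$. The limit contradicts Proposition \ref{half}.

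\step{Step 4: conclusion.}
By Step 3 and Lemma \ref{basic}(i), the fixed points of all the maps $F_{1,t}$ lie in one open ball $B_R$ of $X$, with $R>r$. Thus
\[
\deg(I-F_{1,0},B_R,0)=\deg(I-F_{1,T},B_R,0)=0 .
\]
In view of \eqref{degr}, $F_{1,0}$ has a nonzero fixed point. It is a positive solution of \eqref{E}.
\end{proof}

\section{Existence with an absorption term}

The same homotopy gives {\bf II}, with the two balls exchanging roles.

\begin{theorem}
Let $\epsilon=-1$, $q>p-1>0$ and $\beta>\beta_S$. Then \eqref{E} has exactly one positive solution in $C(\overline S)\cap C^2(S)$.
\end{theorem}

\begin{proof}
{\it Step 1: existence.} By \eqref{max}, a nonzero fixed point of $F_{s,0}$ satisfies $\max\omega^{q+1-p}\le\kappa\beta^{p-2}$. By Lemma \ref{basic}(i) these fixed points are bounded in $X$, so $\deg(I-F_{1,0},B_R,0)=1$ for large $R$.

A nonzero fixed point of $F_{1,t}$ satisfies $\cL_\beta\,\omega\ge-\omega^q$. By Lemma \ref{small} it lies outside a small ball $\overline B_r$ independent of $t$. Since $0$ is not a fixed point of $F_{1,1}$, we get $\deg(I-F_{1,0},B_r,0)=\deg(I-F_{1,1},B_r,0)=0$. Hence $F_{1,0}$ has a nonzero fixed point.

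\step{Step 2: uniqueness.}
Here we follow \cite{PV2}. Let $\omega_1,\omega_2$ be positive solutions. By Lemma \ref{basic}, each has $\Omega>0$ on $\overline S$, and so belongs to $C^2(\overline S)$ by \eqref{nd} and Schauder theory. The quotient $\omega_1/\omega_2$ extends continuously to $\overline S$. Suppose that its maximum $\theta$, attained at $\sigma_0$, exceeds $1$. Then $w=\theta\omega_2-\omega_1\ge0$ vanishes at $\sigma_0$ together with its gradient. At points of $S$ near $\sigma_0$,
\[
\cL_\beta(\theta\omega_2)-\cL_\beta\,\omega_1=\omega_1^q-\theta^{p-1}\omega_2^q>0,
\]
because $\theta^q>\theta^{p-1}$. By the mean value theorem, the left-hand side is there a linear uniformly elliptic operator with bounded coefficients applied to $w$. This contradicts the strong maximum principle if $\sigma_0\in S$, and Hopf's lemma if $\sigma_0\in\partial S$. So $\omega_1\le\omega_2$, and equality follows by symmetry.
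\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) Add a real variable $y$, use the product metric, and put $\tilde\omega=e^{\beta y}\omega$. Then $|\nabla\tilde\omega|=e^{\beta y}\Omega$ and, weakly,
\[
\Delta_p\tilde\omega=e^{(p-1)\beta y}\big(\dv(\Omega^{p-2}\nabla\omega)+(p-1)\beta^2\Omega^{p-2}\omega\big).
\]
Since $\beta^2\Omega^{p-2}|\omega|\le\beta\Omega^{p-1}$, Theorem \ref{reg} applies to $\tilde\omega$, uniformly for $\beta\le\beta_0$.

(ii) For $f\in C(\overline S)$, the unique weak solution of $\cA\omega=f$ in $W_0^{1,p}(S)$ is the minimizer of the strictly convex coercive functional $\int_S(\Omega^p/p-f\omega)$. Testing with $(\omega-k)_+$, $k>0$, gives
\[
\int_Sf\,(\omega-k)_+\ge\int_{\{\omega>k\}}\Omega^p\,\frac{\omega-k}\omega\ge\beta^pk^{p-1}\int_S(\omega-k)_+ .
\]
The same holds for $-\omega$ and $-f$, so $\beta^p\|\omega\|_\infty^{p-1}\le\|f\|_\infty$. By (i), $\cA^{-1}$ maps bounded sets to relatively compact subsets of $X$. Continuity then follows from uniqueness.

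(iii) By \eqref{nd}, $a^{ij}D^2_{ij}\omega\le C(\omega+|\nabla\omega|)$ in $\{\omega>0\}$, with $a^{ij}$ bounded and uniformly elliptic. By Hopf's lemma, $\nabla\omega\ne0$ at every zero of $\omega$ on the boundary of a small ball contained in $\{\omega>0\}$. If $\omega$ vanished somewhere in $S$, there would be such a zero inside $S$. That is impossible, because it would be an interior minimum. Thus $\omega>0$ in $S$ and $\omega_\nu<0$ on $\partial S$, which gives the claim.

(iv) For $k>0$ the function $(\omega-k)_+$ has compact support in $S$. Testing with it gives $\int_{\{\omega>k\}}\Omega^p\le C\int_{\{\omega>k\}}(1+\Omega^{p-1})$, with $C$ independent of $k$. Hence $\omega\in W_0^{1,p}(S)$, and (i) applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} W. Allegretto, Y. X. Huang, {\it A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.
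\bibitem{BJV} M.-F. Bidaut-V\'eron, M. Jazar, L. V\'eron, {\it Separable solutions of some quasilinear equations with source reaction}, J. Differential Equations 244 (2008), 274--308.
\bibitem{BPV} M.-F. Bidaut-V\'eron, A. Ponce, L. V\'eron, {\it Isolated boundary singularities of semilinear elliptic equations}, Calc. Var. 40 (2011), 183--221.
\bibitem{CGS} L. Caffarelli, N. Garofalo, F. Segala, {\it A gradient bound for entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl. Math. 47 (1994), 1457--1473.
\bibitem{CFR} G. Ciraolo, A. Figalli, A. Roncoroni, {\it Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones}, Geom. Funct. Anal. 30 (2020), 770--803.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, {\it A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.
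\bibitem{Di} E. DiBenedetto, {\it $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.
\bibitem{EL} M. J. Esteban, P.-L. Lions, {\it Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh A 93 (1982), 1--14.
\bibitem{FMW} A. Farina, C. Mercuri, M. Willem, {\it A Liouville theorem for the $p$-Laplacian and related questions}, arXiv:1711.11552.
\bibitem{GS} B. Gidas, J. Spruck, {\it A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GV} A. Gmira, L. V\'eron, {\it Boundary singularities of solutions of some nonlinear elliptic equations}, Duke Math. J. 64 (1991), 271--324.
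\bibitem{HSWZ} Y. Han, L. Sun, Y. Wang, L. Zhang, {\it Universal estimates and sharp gradient comparison for subcritical $p$-Laplace equations on manifolds}, arXiv:2612.43489.
\bibitem{HSW} J. He, L. Sun, Y. Wang, {\it Optimal Liouville theorems for the Lane-Emden equation on Riemannian manifolds}, arXiv:2411.06956.
\bibitem{Li} G. M. Lieberman, {\it Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem{Lu} Z. Lu, {\it Logarithmic gradient estimates and universal bounds for semilinear elliptic equations revisited}, arXiv:2308.14026.
\bibitem{Mo} L. Modica, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.
\bibitem{Ou} Q. Ou, {\it On the classification of entire solutions to the critical $p$-Laplace equation}, arXiv:2210.05141.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, {\it Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.
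\bibitem{PV1} A. Porretta, L. V\'eron, {\it Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. 11 (2009), 1285--1305.
\bibitem{PV2} A. Porretta, L. V\'eron, {\it Separable solutions of quasilinear Lane-Emden equations}, arXiv:1104.0479.
\bibitem{Se} J. Serrin, {\it Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
\bibitem{SZ} J. Serrin, H. Zou, {\it Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.
\bibitem{SWZ} L. Sun, Y. Wang, L. Zhang, {\it Liouville theorems and gradient estimates for positive solutions to $\Delta_pu+u^q=0$ on a complete manifold}, arXiv:2612.30576.
\bibitem{To1} P. Tolksdorf, {\it On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations 8 (1983), 773--817.
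\bibitem{To2} P. Tolksdorf, {\it Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.
\bibitem{Tr} N. S. Trudinger, {\it On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.
\bibitem{Ve} L. V\'eron, {\it Some existence and uniqueness results for solution of some quasilinear elliptic equations on compact Riemannian manifolds}, Colloq. Math. Soc. J\'anos Bolyai 62 (1991), 317--352.
\bibitem{WX} Z. Wang, J. Xie, {\it A Liouville theorem for the subcritical Lane-Emden equation with the fractional $p$-Laplacian}, arXiv:2612.19813.
\bibitem{WYZ} T. Wu, J. Yan, H. Zhu, {\it The $m$-Laplace equation with a gradient term I: Liouville theorem in the second subcritical case}, arXiv:2609.30006.
\bibitem{Zh} Y. R.-Y. Zhang, {\it Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.
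\bibitem{Zo} H. Zou, {\it A priori estimates and existence for quasi-linear elliptic equations}, Calc. Var. 33 (2008), 417--437.
\end{thebibliography}
\end{document}
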